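# An elementary proof that $B(\ell_2)\otimes_{\min}B(\ell_2)$ fails the weak expectation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ozawa's theorem that $B(\ell_2)\otimes_{\min}B(\ell_2)$ does not have the weak expectation property. A weak expectation would produce a finitely additive probability measure on the torus $\mathbb R^2/\mathbb Z^2$ that is invariant under two shears and concentrated on a small punctured square. No such measure exists. The proof works directly from the definition and uses no spectral gap, Kirchberg's tensor product theorem, crossed products or operator space theory.

## 1. Introduction

A unital C\*-algebra $A$ has Lance's *weak expectation property* (WEP) [L] if, for every faithful unital representation $A\subset B(H)$, there is a unital completely positive (u.c.p.) map $\Phi\colon B(H)\to A^{**}$ that is the identity on $A$. The algebra $B(\ell_2)$ has the WEP.

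**Theorem (Ozawa [O]).** *The C\*-algebra $B(\ell_2)\otimes_{\min}B(\ell_2)$ does not have the WEP.*

### Previous proofs

Ozawa's proof has three stages.

1. Selberg's spectral gap theorem [Se] is applied to the permutation representations of $PSL_2(\mathbb Z)$ on finite projective lines. By the method of Junge and Pisier [JP], this gives a non-separable family of four-dimensional operator spaces in a full crossed product $\ell_\infty(\Lambda)\rtimes PSL_2(\mathbb Z)$.
2. It follows that this crossed product fails the local lifting property (LLP).
3. The theorem is deduced using the LLP of $C^*(PSL_2(\mathbb Z))$ and Kirchberg's theorem [K] on tensor products of LLP and WEP algebras.

Pisier [P1] found a shortcut that replaces the non-separability argument by convergence in distribution and a conditional expectation in a tracial ultraproduct. The simplest treatment I know is in his book [P2, Chapter 24]. It still passes through full crossed products and requires a family of permutation representations with a uniform spectral gap.

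### What is new

The contribution of this note is a direct proof that dispenses with all three stages. We exhibit two unitaries $w_a,w_b$ and a projection $e$ in the algebraic tensor product of $B(\ell_2)$ with itself, with the following properties.

- Some state on $B(\ell_2)\otimes_{\min}B(\ell_2)$ is invariant under conjugation by $w_a,w_b$ and takes the value $1$ at $e$.
- Every state on $B(\ell_2\otimes\ell_2)$ with this invariance takes a value at most $2/3$ at $e$.

A weak expectation would extend the first state invariantly, so the theorem follows. The argument shows more precisely that no C\*-subalgebra of $B(\ell_2)\otimes_{\min}B(\ell_2)$ containing these three explicit elements has the WEP.

Besides basic functional analysis, we use two textbook facts.

- **(F1)** The tensor product of two states extends to a state on the minimal tensor product [BO, Theorem 3.5.3].
- **(F2)** A u.c.p. map $B(H)\to A^{**}$ that is the identity on $A$ is an $A$-bimodule map. This is the multiplicative domain lemma [BO, Proposition 1.5.7].

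The entire proof is in Section 2. Section 3, which is not needed for the theorem, recovers Ozawa's result on crossed products from the same two lemmas.

### Sources of the ideas

Lemma 1 is a form of the classical paradoxical decomposition behind relative property (T) for $(\mathbb Z^2\rtimes SL_2(\mathbb Z),\mathbb Z^2)$; see [Bu, Sh]. We prove it in full and do not use relative property (T). Ioana [I] studies almost invariant measures near the diagonal of $\mathbb T^2\times\mathbb T^2$ through the difference of the two coordinates. The state in Lemma 2 is a relatively independent joining in the sense of Furstenberg [F]. The device of coupling two disjoint sequences of finite models through their common limit appears in [P1].

## 2. The proof

Let $T=\mathbb R^2/\mathbb Z^2$, with Lebesgue measure. The group $\Gamma=GL_2(\mathbb Z)$ acts on $T$ by continuous, measure-preserving group automorphisms. It contains the shears
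$$a(s,t)=(s+4t,\;t),\qquad b(s,t)=(s,\;t+4s).$$
We regard the open square $(-\frac12,\frac12)^2$ as a subset of $T$ and put
$$N=\left(-\tfrac1{10},\tfrac1{10}\right)^2\setminus\{0\}.$$

**Lemma 1.** *Let $m$ be a finitely additive probability measure defined on all subsets of $T$ and invariant under $a$ and $b$. Then $m(N)\le 2/3$.*

*Proof.* Let $U=\{(s,t)\in N:|s|\le|t|\}$. For $k=-1,0,1$, the set $a^kU$, computed in $\mathbb R^2$, lies in $(-\frac12,\frac12)^2$. Its points $(s,t)$ satisfy $t\ne0$ and $s/t\in[4k-1,4k+1]$. These three sets are therefore disjoint in $T$, so $m(U)\le1/3$. Exchanging the coordinates and using $b$ gives $m(N\setminus U)\le1/3$. ∎

For $p\in\{2,3\}$ and $n\ge1$, put
$$X_{p,n}=\{x\in T: p^nx=0,\ x\neq0\},\qquad X_p=\bigcup_nX_{p,n}.$$
All these sets are $\Gamma$-invariant. The sets $X_2$ and $X_3$ are countably infinite and **disjoint**. Let $H_p=\ell_2(X_p)$, and define unitaries on $H_p$ by $u_p(g)\delta_x=\delta_{gx}$ for $g\in\Gamma$. The algebra in the theorem is
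$$A=B(H_2)\otimes_{\min}B(H_3)\ \subset\ B(\ell_2(X_2\times X_3)).$$

Let $\mathcal Q$ be the partition of $T$ into the squares $[\frac i{10},\frac{i+1}{10})\times[\frac j{10},\frac{j+1}{10})$, where $0\le i,j\le9$. Identifying bounded functions with diagonal operators, define unitaries and a projection in $A$ by
$$w_g=u_2(g)\otimes u_3(g),\qquad e=\sum_{Q\in\mathcal Q}1_{Q\cap X_2}\otimes1_{Q\cap X_3}.$$

**Lemma 2.** *There is a state $\varphi$ on $A$ such that $\varphi(e)=1$ and $\varphi(w_gcw_g^*)=\varphi(c)$ for all $c\in A$ and $g\in\Gamma$.*

*Proof.* Let $\mathcal R$ be the algebra of Riemann integrable functions on $T$, that is, the bounded functions that are continuous almost everywhere. It is $\Gamma$-invariant and has dense image in $L^1(T)$. Since $X_{p,n}$ is the grid of mesh $p^{-n}$ with one point removed,
$$\lim_{n\to\infty}\frac1{|X_{p,n}|}\sum_{x\in X_{p,n}}h(x)=\int_Th\qquad(h\in\mathcal R).\tag{1}$$

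Fix a free ultrafilter $\omega$ on $\mathbb N$. For $S\in B(H_p)$, define $E_p(S)\in L^\infty(T)=L^1(T)^*$ by
$$\int_TE_p(S)\,h=\lim_{n\to\omega}\frac1{|X_{p,n}|}\sum_{x\in X_{p,n}}\langle S\delta_x,\delta_x\rangle\,h(x)\qquad(h\in\mathcal R).\tag{2}$$
This is well defined because, by (1), the right side has modulus at most $\|S\|\int_T|h|$. By (1) and (2), the linear map $E_p$ is positive and unital, and
$$E_p(1_{Q\cap X_p})=1_Q,\qquad E_p\big(u_p(g)Su_p(g)^*\big)=E_p(S)\circ g^{-1}\tag{3}$$
for $Q\in\mathcal Q$ and $g\in\Gamma$. The first identity is (1) applied to $1_Qh$. The second follows by changing variables on both sides of (2), since $g$ permutes $X_{p,n}$ and preserves Lebesgue measure.

On the algebraic tensor product, define
$$\varphi(S\otimes S')=\int_TE_2(S)\,E_3(S').$$
Write $L^\infty(T)=C(\Omega)$ by Gelfand's theorem, so that $\int_T$ becomes integration against a probability measure on $\Omega$. Then $\varphi$ is an average of the product states
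$$S\otimes S'\mapsto E_2(S)(z)\,E_3(S')(z)\qquad(z\in\Omega).$$
By (F1), it extends to a state on $A$. By (3), this state is invariant under conjugation by each $w_g$, and $\varphi(e)=\sum_Q\int_T1_Q=1$. ∎

**Proof of the theorem.** Suppose that $\Phi\colon B(\ell_2(X_2\times X_3))\to A^{**}$ is u.c.p. and is the identity on $A$. The normal extension $\tilde\varphi$ of $\varphi$ to $A^{**}$ is invariant under conjugation by each $w_g$, by weak\* density of $A$. By (F2), so is the state $\psi=\tilde\varphi\circ\Phi$. Moreover, $\psi(e)=1$.

For any subset $Z\subset T$, let $P(Z)$ be the diagonal projection given by the indicator function of
$$\{(x,y)\in X_2\times X_3: x-y\in Z\}.$$
We have $w_gP(Z)w_g^*=P(gZ)$. Hence $m(Z)=\psi(P(Z))$ is a $\Gamma$-invariant finitely additive probability measure on all subsets of $T$.

If $x\in X_2$ and $y\in X_3$ lie in the same square of $\mathcal Q$, then $x-y\in N$, because $x\neq y$. Thus $e\le P(N)$, and Lemma 1 gives
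$$1=\psi(e)\le m(N)\le\tfrac23,$$
a contradiction. ∎

Only invariance under $a$ and $b$ was needed. After restricting $\varphi$, the same argument therefore applies to every C\*-subalgebra of $A$ containing $w_a$, $w_b$ and $e$. This proves the more precise assertion in the introduction.

## 3. Complement: Ozawa's crossed product proposition

On the way to his theorem, Ozawa showed that $\ell_\infty(\Lambda)\rtimes PSL_2(\mathbb Z)$ fails the LLP for some action on a set $\Lambda$ [O, Proposition 2]. Our lemmas give this as well. In this section only, we use Kirchberg's theorem [K]: *if a C\*-algebra $D$ has the LLP, then $D\otimes_{\max}B(\ell_2)=D\otimes_{\min}B(\ell_2)$.*

The matrices
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad r=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}$$
have orders $2$ and $3$. They define a homomorphism from $G=PSL_2(\mathbb Z)\cong(\mathbb Z/2)*(\mathbb Z/3)$ to $\Gamma$. Its image contains both shears, since
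$$(r^{-1}\sigma r\sigma)^2=a,\qquad(\sigma r\sigma r^{-1})^2=b^{-1}.$$
Let $G$ act on $T$, $X_p$ and $H_p$ through this homomorphism.

**Proposition.** *The full crossed product $D=\ell_\infty(X_2)\rtimes G$ does not have the LLP.*

*Proof.* Let $v_g\in D$ be the implementing unitaries. Let $\pi$ be the GNS representation of the state $\varphi$ of Lemma 2, with cyclic vector $\xi$. By invariance of $\varphi$, the formula
$$R_g\,\pi(c)\xi=\pi(cw_g^*)\xi\qquad(c\in A)$$
defines a unitary representation of $G$ commuting with $\pi(A)$. The covariant pair
$$f\mapsto\pi(f\otimes1),\qquad v_g\mapsto\pi(u_2(g)\otimes1)R_g$$
then defines a representation of $D$ commuting with $\pi(1\otimes B(H_3))$. Thus $\xi$ gives a state $\rho$ on $D\otimes_{\max}B(H_3)$. Viewing the finite sum $e$ as an element of this algebra, we have
$$\rho(e)=1,\qquad\rho(v_g\otimes u_3(g))=\langle\pi(w_g)R_g\xi,\xi\rangle=1.$$

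Suppose that $D$ has the LLP, and represent it faithfully and unitally on a Hilbert space $K$. Then $\rho$ is a state on $D\otimes_{\min}B(H_3)$, so it extends to a state $\psi$ on $B(K\otimes H_3)$. Since $\psi$ takes the value $1$ on the unitaries $v_g\otimes u_3(g)$, it is invariant under conjugation by them.

For $Z\subset T$, define a projection on $K\otimes H_3$ by the strongly convergent sum
$$P'(Z)=\sum_{y\in X_3}1_{(y+Z)\cap X_2}\otimes1_{\{y\}}.$$
The map $P'$ is finitely additive, $P'(T)=1$, and conjugation by $v_g\otimes u_3(g)$ sends $P'(Z)$ to $P'(gZ)$. As before, $e\le P'(N)$. Lemma 1, applied to $m=\psi\circ P'$, gives the contradiction $1=\psi(e)\le2/3$. ∎
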